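\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\PlHolant}{\operatorname{Pl-Holant}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SP}{\#\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\T}{\mathsf{T}}

\title{A Planar Holant Dichotomy\\for Domain Invariant Signatures of Every Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Guo, and Williams classified the planar Holant problems defined by one symmetric ternary signature that is invariant under permutations of the $\kappa\ge3$ domain elements. We remove the restrictions on the arity and on the number of signatures. For every $\kappa\ge3$ and every finite set $\F$ of complex-valued, symmetric, domain invariant signatures, $\PlHolant(\F)$ is polynomial-time computable or $\SP$-hard. The tractable sets form two explicit families, together with the sets that behave degenerately on all planar graphs. We determine this last family for real weights, for arities at most four, and in the corresponding dichotomy for general graphs.
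\end{abstract}

\section{Introduction}

Which local rules for coloring the edges of a planar graph make the colorings easy to count? We study this question for all weighted rules that treat the colors alike and treat the edges at a vertex alike.

A \emph{signature} of arity $n\ge1$ is a function $f\colon[\kappa]^n\to\C$ with algebraic values. An instance of $\Holant(\F)$, called a \emph{grid}, is a multigraph with a signature $f_v\in\F$ at each vertex $v$. Its value is
\[
 \sum_{\sigma\colon E\to[\kappa]}\ \prod_v f_v(\sigma|_{E(v)}).
\]
The restriction to planar grids is $\PlHolant(\F)$. A signature is \emph{symmetric} if permuting its inputs does not change it, and \emph{domain invariant} if permuting $[\kappa]$ does not change it.

Cai, Guo, and Williams~\cite{CGW} proved a dichotomy for $\PlHolant(f)$ when $f$ has both properties and arity~$3$. In higher arity they treated one signature, the one that defines proper edge colorings. We prove the dichotomy for the whole class.

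\begin{theorem}\label{thm:simple}
Let $\kappa\ge3$, and let $\F$ be any finite set of complex-valued, symmetric, domain invariant signatures of any arities. Then $\PlHolant(\F)$ is polynomial-time computable or $\SP$-hard.
\end{theorem}

Theorem~\ref{thm:main} lists three tractable cases. Two are given by formulas. In the third, the signatures of arity at least~$3$ can be replaced by constant functions without changing the value of any planar grid. Theorem~\ref{thm:explicit} reduces this case to actual constant functions when the weights are real or the arities are at most~$4$. In particular, it contains the explicit ternary classification. For complex weights of higher arity, we do not know whether the third case has other members. Theorem~\ref{thm:simple} does not depend on the answer.

For unweighted rules and at least five colors, the classification is short.

\begin{corollary}\label{cor:unweighted}
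Let $\kappa\ge5$ and $r\ge3$, and let $f\colon[\kappa]^r\to\{0,1\}$ be symmetric and domain invariant. Counting the edge colorings of a planar $r$-regular multigraph that satisfy $f$ at each vertex is $\SP$-hard, unless $f$ is constant or is the equality function.
\end{corollary}

Several related results have appeared since~\cite{CGW}. Cai and Govorov~\cite{CG} extended the hardness of counting edge colorings to simple graphs. Zhou~\cite{Zhou} has given a decidable dichotomy for complex Holant problems over general graphs on every finite domain. Its hard instances are covers of a fixed graph and need not be planar. Planar dichotomies are known for symmetric Boolean signatures~\cite{CFGW} and for graph homomorphisms with nonnegative weights~\cite{CT,LM}. For unrestricted signatures on three values, Whistler~\cite{Whi} shows that planar tractability is undecidable unless $\mathrm{FP}=\SP$. To our knowledge, the planar classification of the present class was open even for a single signature of arity~$4$.

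Section~\ref{sec:outline} outlines the proof, and Section~\ref{sec:prelim} sets up notation. The algorithms are in Section~\ref{sec:tractable}. Sections~\ref{sec:interpolation}--\ref{sec:noswitch} contain the hardness proof, which is assembled in Section~\ref{sec:main}. We do not use the ternary dichotomy of~\cite{CGW}.

\section{Proof Outline and Techniques}\label{sec:outline}

We take our two sources of hardness from~\cite{CGW}: the diagonal of the Tutte polynomial and weighted vertex colorings. The obstacle in higher arity is that a signature has many parameters, so we cannot analyze particular gadgets. Instead, we assume that the problem is not hard and study all of its quaternary gadgets at once. Gadgets of arity~$4$ also govern Zhou's criterion for general graphs~\cite{Zhou}.

\paragraph{Cutting two edges}
Cut two consecutive edges at a vertex of a planar grid. The result is a planar quaternary gadget that is symmetric in its first two inputs. By domain invariance, it has at most eleven parameters, whatever the arities and the domain size. Any restriction on these parameters constrains every planar grid.

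\paragraph{Hard projections}
Interpolation turns a gadget into a projection. We show that the relevant projections come from a short list, and that nearly all of them are hard. The necessary eigenvalues are rational, so prime factorization replaces the Galois theory used in~\cite{CGW}.

\paragraph{Switches}
The space $\C^\kappa$ is the sum of the constant vectors and the vectors of sum zero. A \emph{switch} is a gadget that mixes these two parts in a specific way. A switch yields the quaternary equality after a change of basis, and the equality forces every signature to be affine. Without a switch, the Holant sum splits into two sums, which we analyze separately.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problems and Notation}

We view signatures as tensors over $V=\C^\kappa$, with edges contracting by the standard bilinear form. A \emph{planar gate} is a planar grid with dangling edges in the outer face, numbered counterclockwise. It defines a signature by summing over its internal edges. A set of signatures is \emph{hard} if some finite subset defines a $\SP$-hard planar Holant problem under Turing reductions.

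Put $d=\kappa-1$, $u=\kappa^{-1/2}(1,\dots,1)$, and $W=u^\perp$. Let $\pi_0$ and $\pi_1$ be the orthogonal projections onto $\C u$ and $W$, and let
\[
 B_s=\pi_0+s\pi_1 .
\]
We write $\Eq_n$ for the equality of arity $n$, and $[\,\cdot\,]$ for the indicator of a condition. The binary signature $\langle\alpha,\beta\rangle$ is $\alpha$ on equal inputs and $\beta$ otherwise. It is \emph{scalar} if it is a multiple of $I$.

Let $q=3$ if $\kappa=3$, $q=2$ if $\kappa=4$, and $q=1$ if $\kappa\ge5$. Put
\[
 Y=\{y\in\C:y^q=1\},\qquad Y_0=Y\cup\{0\},\qquad \omega=e^{2\pi i/3}.
\]
For $y\in Y\setminus\{1\}$, the signature $\langle1,y\rangle$ is a multiple of $B_{1/y}$.

A quaternary signature $Q$ is also a matrix with rows $(x_1,x_2)$ and columns $(x_4,x_3)$. Matrix products and tensor products $B\otimes B'$ of binary signatures are planar gates, and $Q^\T$ is a mirror image of $Q$. We denote a quarter turn of $Q$ by $\rho Q$. We call $Q$ \emph{left symmetric} if it is symmetric in $x_1,x_2$, and \emph{bisymmetric} if also $Q=Q^\T$.

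Vertigan~\cite{Ver} proved that evaluating the Tutte polynomial $\mathrm T(G;x,y)$ on planar graphs is $\SP$-hard unless $(x-1)(y-1)\in\{1,2\}$ or $(x,y)$ is one of $(1,1)$, $(-1,-1)$, $(\omega,\omega^2)$, $(\omega^2,\omega)$.

\begin{lemma}\label{lem:hard}
The following signatures are hard.
\begin{enumerate}
\item The \emph{loop signature} $[x_1=x_2][x_3=x_4]+[x_1=x_4][x_2=x_3]$, on any domain size $N\ge2$.
\item The \emph{Potts signature} $[x_1=x_2][x_3=x_4]\,\langle\alpha,\beta\rangle(x_1,x_3)$, on domain size $\kappa\ge3$, if $\beta\notin\alpha Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the medial graph of a connected plane graph $G$, the first gives $N\,\mathrm T(G;N+1,N+1)$; see~\cite{Ell} and \cite[Section~4.1]{CGW}. The second gives the Potts partition function of $G$. Up to an easy nonzero factor, this is $\mathrm T(G;x,y)$ with $y=\alpha/\beta$ and $(x-1)(y-1)=\kappa$.
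\end{proof}

\begin{lemma}\label{lem:powers}
If $\mu_1,\dots,\mu_r\ne0$ and the sums $\sum_i\mu_i^j$ take finitely many values for $j\ge1$, then each $\mu_i$ is a root of unity. In particular, $r$ is one of these values.
\end{lemma}

\begin{proof}
The sums satisfy a reversible linear recurrence, so they have some period $p$. Vandermonde's determinant applied to $\sum_i(\mu_i^p-1)\mu_i^j=0$ gives $\mu_i^p=1$.
\end{proof}

\subsection{Frames}

Let $U$ be $V$ or $W$, and let $N=\dim U$. On $U\otimes U$, let $P_0$ be the orthogonal projection onto the identity tensor and $P_3$ the projection onto the antisymmetric tensors. A \emph{frame} specifies a further projection $P_1$ in one of two ways.
\begin{itemize}
\item A \emph{cube frame} is an orthonormal basis of $U$, where $N\ge3$. Here $P_0+P_1$ is the quaternary equality in this basis.
\item A \emph{simplex frame} is an isometry of $U$ with the sum-zero subspace of $\C^{N+1}$. Put $m(w,w',w'')=\sqrt{(N+1)/(N-1)}\sum_iw_iw_i'w_i''$. Two copies of $m$ joined by two edges give the identity on $U$. Joined by one edge, they give $P_1$.
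\end{itemize}
Let $P_2$ be the identity minus $P_0+P_1+P_3$. It is zero exactly when $N=2$. We abbreviate $\sum_i\lambda_iP_i$ by $(\lambda_0,\lambda_1,\lambda_2,\lambda_3)$. The loop signature on $U$ is $(N+1,1,1,1)$.

A quarter turn exchanges the identity with $NP_0$, and fixes the swap and the equality. In a simplex frame, $NP_0+(N-1)P_1$ is the restriction of $(N+1)\Eq_4$ from $\C^{N+1}$ to $U$. Therefore
\begin{equation}\label{eq:rot}
\begin{gathered}
 \rho P_0=\tfrac1N(1,1,1,1),\qquad \rho(P_0+P_1+P_2)=\tfrac12(N+1,1,1,-1),\\
 \rho P_1=\begin{cases}\frac1N(N-1,N-1,-1,-1)&\text{(cube)},\\[2pt] \frac1{N-1}(N-1,N-2,-1,-1)&\text{(simplex)}.\end{cases}
\end{gathered}
\end{equation}
In particular, a triangle of three copies of $m$ equals $\frac{N-2}{N-1}m$.

For $\kappa=3$ and $\kappa=4$, identify the domain with $\Z_3$ and $\Z_2^2$ respectively. The normalized characters $u,v_1,\dots,v_d$ form the \emph{Fourier basis} of $V$. Domain permutations fixing $0$ induce all permutations of the $v_i$. Let $D$ be the projection of $V\otimes V$ that keeps the Fourier basis tensors with equal factors and kills the others. Put $D_W=D-\pi_0\otimes\pi_0$. In the natural simplex frame of $W$,
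\[
 D_W=P_1\quad(\kappa=3),\qquad D_W=P_0+P_2\quad(\kappa=4).
\]
Indeed, $m$ is proportional to $v_1^{\otimes3}+v_2^{\otimes3}$ in the first case and to the symmetrization of $v_1\otimes v_2\otimes v_3$ in the second. Thus for $N=3$, a simplex frame is a cube frame with $P_1$ and $P_2$ exchanged.

\subsection{Coordinates for Quaternary Signatures}

The domain invariant tensors on $W$ of arity $2$, $3$, and $4$ are spanned by $\pi_1$, by $m$, and by $P_0,\dots,P_3$ respectively, in the natural simplex frame. There is none of arity~$1$ except zero. Hence a domain invariant quaternary signature $Q$ has the following coordinates:
\begin{itemize}
\item the coefficient $a$ of $u^{\otimes4}$;
\item the coefficient $b_{ij}$ of the tensor with $\pi_1$ on inputs $i,j$ and $u$ on the others;
\item the coefficient $c_i$ of the tensor with $u$ on input $i$ and $m$ on the others;
\item the restriction $Q_W=(\lambda_0,\lambda_1,\lambda_2,\lambda_3)$ to $W$.
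\end{itemize}
The matrix $Q$ is block diagonal. On the span of the tensors $\pi_0,\pi_1$, and on the three copies $W\otimes u$, $u\otimes W$, $\operatorname{im}P_1$ of $W$, it acts by
\[
 M_0(Q)=\begin{bmatrix}a&d\,b_{34}\\ b_{12}&\lambda_0\end{bmatrix}
 \qquad\text{and}\qquad
 M_1(Q)=\begin{bmatrix}b_{14}&b_{13}&c_2\\ b_{24}&b_{23}&c_1\\ c_3&c_4&\lambda_1\end{bmatrix}.
\]
It acts by $\lambda_2$ and $\lambda_3$ on the images of $P_2$ and $P_3$. The rank of $P_2$ is $\delta=(d+1)(d-2)/2$, and we set $\lambda_2=0$ when $\delta=0$. The block $M_0(Q)$ describes the effect of joining inputs $3,4$ through a binary signature.

If $Q$ is left symmetric, then $b_{14}=b_{24}$, $b_{13}=b_{23}$, $c_1=c_2$, and $\lambda_3=0$. If $Q$ is bisymmetric, we write $b=b_{12}=b_{34}$, we write $\beta$ for the other four $b_{ij}$, and we write $c$ for the four $c_i$. In that case $M_1(Q)$ is similar to the direct sum of $0$ and
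\[
 S(Q)=\begin{bmatrix}2\beta&\sqrt2\,c\\ \sqrt2\,c&\lambda_1\end{bmatrix}.
\]
For example, $\kappa\Eq_4$ has
\begin{equation}\label{eq:eq}
 a=b=\beta=1,\qquad c=\sqrt{d-1},\qquad (\lambda_0,\lambda_1,\lambda_2)=(d,d-1,0).
\end{equation}
Applying $B_{-1}$ to all four inputs changes only the sign of $c$.

\begin{definition}
A \emph{switch} is a left symmetric, domain invariant signature with $b_{14}\ne0$ or $b_{23}\ne0$.
\end{definition}

\section{Tractable Problems}\label{sec:tractable}

For $y\in Y$, define
\[
 K_n^y(x)=\prod_{i<j}y^{[x_i\ne x_j]},\qquad
 L_n^y(x)=[x_1+\dots+x_n=0]\prod_i y^{[x_i=0]}.
\]
The signature $L_n^y$ is defined only when $\kappa\in\{3,4\}$ and $q\mid n$. It is domain invariant, because its support consists of the inputs in which all $\kappa$ color multiplicities are congruent modulo $q$. Let $\mathcal A$ be the set of scalar multiples of the signatures $\Eq_n$, $K_n^y$, and $L_n^y$. For $\kappa\ge5$, these are just the constant functions and the multiples of equalities.

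\begin{definition}
Let $\F$ be a finite set of symmetric, domain invariant signatures.
\begin{enumerate}
\item $\F$ has \emph{Fourier type} if $\kappa\in\{3,4\}$ and each member of arity $n\ge3$ is constant or has the form $\alpha+\beta L_n^1$.
\item $\F$ has \emph{affine type} if there is a $t$ with $t^2\in Y$ such that each member has the form $B_t^{\otimes n}g$ with $g\in\mathcal A$.
\item $\F$ is \emph{planar degenerate} if each member of arity at least $3$ can be assigned a constant signature so that making all these replacements preserves the value of every planar grid.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tractable}
In all three cases, $\PlHolant(\F)$ is polynomial-time computable. In the first two, so is $\Holant(\F)$.
\end{lemma}

\begin{proof}
In the first case, every signature is a combination of tensor powers of Fourier basis vectors. So the choice of a basis vector at one vertex determines the choice throughout its component.

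In the second case, move the factors $B_t$ onto the edges. Each edge then carries $B_{t^2}\in\mathcal A$. The function $[z\ne0]$ is $z^2$ on $\Z_3$ and $z_1+z_2+z_1z_2$ on $\Z_2^2$. Thus for $\kappa\le4$, the value is a quadratic exponential sum over a linear subspace over $\Z_q$, which is computable in polynomial time~\cite{CCLL}. For $\kappa\ge5$, we count the connected components formed by the equalities.

In the third case, constant signatures are products of unary signatures, so the grid falls apart into paths and cycles.
\end{proof}

\section{Interpolation and Hard Projections}\label{sec:interpolation}

The first lemma is a standard form of interpolation (compare~\cite{BG,LM,Zhou}). We need it without assuming diagonalizability.

\begin{lemma}\label{lem:interp}
Let $M\in\F$ have arity $2$ or $4$. Let $E_\mu$ be the projections onto its generalized eigenspaces for the eigenvalues $\mu\ne0$. Suppose algebraic numbers $\varphi(\mu)$ satisfy $\prod_{i=1}^k\varphi(\mu_i)=\prod_{i=1}^k\varphi(\mu_i')$ whenever $\prod_{i=1}^k\mu_i=\prod_{i=1}^k\mu_i'$. Then
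\[
 \PlHolant\Bigl(\F\cup\Bigl\{\sum_{\mu\ne0}\varphi(\mu)E_\mu\Bigr\}\Bigr)\le_T\PlHolant(\F).
\]
\end{lemma}

\begin{proof}
Replace the $k$ occurrences of the new signature by $M^j$, where $j\ge\kappa^2$. The value becomes $\sum_\nu\nu^jp_\nu(j)$. Here $\nu$ runs over the polynomially many products of $k$ nonzero eigenvalues, and $p_\nu$ is a polynomial of degree at most $k\kappa^2$. Its constant term is the sum of the values obtained by using $E_{\mu_1},\dots,E_{\mu_k}$ with $\prod\mu_i=\nu$. A confluent Vandermonde system recovers all the $p_\nu$, and the hypothesis gives the weight with which each $p_\nu(0)$ enters the answer.
\end{proof}

Taking $\varphi=1$ gives the projection $M^\flat=\sum_{\mu\ne0}E_\mu$.

\begin{lemma}\label{lem:proj}
Fix a frame, and let $E$ be the sum of a subset of $\{P_0,P_1,P_2\}$. Then $E$ is hard unless $E\in\{0,P_0\}$, or $E$ is the equality of a cube frame, or $N=2$ and $E=P_1$.
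\end{lemma}

\begin{proof}
In a cube frame, $P_1$ is the Potts signature of $\langle1-1/N,-1/N\rangle$ on $N$ colors, which is hard. By~\eqref{eq:rot}, the other cases are as follows. The simplex cases $P_2$ and $P_0+P_2$ with $N=3$ are omitted because they are cube cases.
\[
\begin{array}{c|l|l|l}
 &\text{frame}&E&\rho E\text{ up to a scalar}\\\hline
1&\text{either}&P_0+P_1+P_2&(N+1,1,1,-1)\\
2&\text{simplex}&P_0+P_1&(N^2-1,N^2-N-1,-1,-1)\\
3&\text{simplex, }N\ge3&P_1&(N-1,N-2,-1,-1)\\
4&\text{cube}&P_2&(N-1,-1,1,-1)\\
5&\text{simplex, }N\ge4&P_2&(N-1,-1,\frac{N^2-N+2}{N^2-N-2},-1)\\
6&\text{simplex, }N\ge4&P_0+P_2&((N-1)^2,3-N,N+1,3-N)\\
7&\text{cube}&P_0+P_2&(\frac{N^2-N+2}{N-2},-1,\frac{N+2}{N-2},-1)\\
8&\text{either, }N\ge3&P_1+P_2&(N-1,\frac{N-2}{N+2},\frac{N-2}{N+2},-1)
\end{array}
\]
Suppose a homomorphism $\nu\colon\mathbb Q^\times\to\Z$ takes one value on the last three entries and a different value on the first. Then Lemma~\ref{lem:interp}, with $\varphi(\mu)=z^{\nu(\mu)}$ for a suitable $z$, gives a multiple of the loop signature.

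In rows 1 and 2, use the valuation at a prime dividing $N+1$. In rows 3 and 4, use a prime dividing $N-1$. In rows 5 and 6, use an odd prime dividing $N-1$ if there is one. Otherwise $N\equiv1\pmod4$, and the prime $2$ works. In rows 7 and 8, such a $\nu$ exists unless the first entry and $\frac{N+2}{N-2}$ have a common positive power.

Consider row 7. No odd prime divides two of $N^2-N+2$, $N+2$, and $N-2$. A common power therefore forces the first two to be powers of $2$. Since $N^2-N+2=(N+2)(N-3)+8$, this gives $N=6$. In that case, the square of $(8,-1,2,-1)$ has quarter turn $(24,9,12,9)$. The ratios $8/3$ and $4/3$ are multiplicatively independent, so $\nu$ exists for this signature.

In row 8, a common power forces $\frac{N+2}{N-2}$ to be an integer, so $N\in\{3,4,6\}$. Only $N=4$ actually has a common power. There we get $(9,1,1,-3)$, and hence $(9,1,1,3)$ with $\varphi(\mu)=|\mu|$. Identify $U$ with $\C^2\otimes\C^2$, whose form is the product of two alternating forms. Then $U\otimes U\cong\operatorname{End}(\C^2)^{\otimes2}$. The swap acts by the adjugate on each factor, so the image of $P_3$ is $(\mathfrak{sl}_2\otimes I)\oplus(I\otimes\mathfrak{sl}_2)$. Thus $(9,1,1,3)$ is the tensor square of $A\mapsto A+\tr(A)I$, which is the loop signature on two colors. Orient the medial graph of $G$ so that edges alternate in and out at each vertex, and start the inputs of each vertex at an outgoing edge. The value then factors as $(2\,\mathrm T(G;3,3))^2$, from which we recover $\mathrm T(G;3,3)$.
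\end{proof}

Call a set of domain invariant signatures \emph{closed} if it contains $I$ and is closed under planar gates, mirror images, and multiplication by algebraic scalars. For a closed set $\Cl$, put $\Gamma=\{s\ne0:B_s\in\Cl\}$.

Suppose $t$ is a root of unity and $t^2\in\Gamma$. Let $B_t^{-1}\Cl$ result from applying $B_t^{-1}$ to every input of every member. Contracting two inputs in the new set corresponds to contracting them through $B_{t^{-2}}\in\Cl$ in the old one. So $B_t^{-1}\Cl$ is closed, has the same binary signatures as $\Cl$, and is hard only if $\Cl$ is. We call this \emph{transforming by $t$}.

\begin{definition}
For $\F$ as in Theorem~\ref{thm:simple}, let $\Cl(\F)$ be the smallest set containing $\F$ and $I$ that is closed under planar gates, scalars, and the following two rules.
\begin{enumerate}
\item If it contains a quaternary $Q$, then it contains $Q^\flat$.
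\item If it contains $B_s$, where $s\ne0$ is not a root of unity, then it contains $\pi_0$ and $\pi_1$.
\end{enumerate}
\end{definition}

These rules commute with mirror images and $\F$ is symmetric, so $\Cl(\F)$ is closed. By Lemma~\ref{lem:interp}, it is hard only if $\F$ is. Each member is a linear combination of planar gates over $\F$. Each member is also a scalar multiple of a signature over the number field generated by the values of $\F$. Hence $\Gamma$ is a finite group of roots of unity unless $\pi_0,\pi_1\in\Cl(\F)$.

Applying Lemma~\ref{lem:proj} to the simplex frame of $W$ gives the following.

\begin{corollary}\label{cor:W}
Suppose $\Cl(\F)$ is not hard and contains $\pi_1$. If $Q\in\Cl(\F)$ is left symmetric, then $Q_W$ is a multiple of $P_0$, or $\kappa\le4$ and $Q_W^\flat=D_W$.
\end{corollary}

\section{Signature Sets Containing an Equality}\label{sec:equality}

In this section, $\Cl$ is a closed set that is not hard and contains $\Eq_4$. It then contains every equality of even arity. We show that its symmetric members lie in $\mathcal A$.

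A \emph{formula} is a plane bipartite graph of variables and constraints from $\Cl$, with some \emph{free} variables on the outer face. It defines a function of the free variables by summing over the others. Call it \emph{valid} if each summed variable has even degree and the total degree of the free variables is even. If $\Cl$ contains $\Eq_1$, and hence all equalities, call every formula valid. The variables of a valid formula can be implemented by equalities from $\Cl$.

We often place two constraints on the same variables $x_1,\dots,x_r$. This has a plane drawing with $x_1$ and $x_2$ on the outer face.

\begin{lemma}\label{lem:rule}
If a valid formula defines $C=\langle\alpha,\beta\rangle$, then $\beta\in\alpha Y_0$.
\end{lemma}

\begin{proof}
If both free variables have even degree or $\Eq_1\in\Cl$, give each two dangling edges and apply Lemma~\ref{lem:hard}. Otherwise both degrees are odd and $C\in\Cl$. Two parallel copies of $C$ give $\beta^2\in\alpha^2Y_0$. So we may assume $C=\langle1,y\rangle$ with $y^2\in Y$.

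By the same argument, the ratio of the entries of $C^2=\langle1+dy^2,2y+(d-1)y^2\rangle$ has modulus $0$ or $1$. If $y\notin Y$, then either $y=-1$ and $\kappa\ne4$, or $y=-\omega^{\pm1}$ and $\kappa=3$, or $y=\pm i$ and $\kappa=4$. The modulus is then $|d-3|/(d+1)$, $\sqrt{7/3}$, or $\sqrt2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:quaternary}
Let $Q\in\Cl$ be left symmetric with $Q(1,1,1,1)=1$ and $Q(1,2,2,1)\ne0$. Suppose $Q$ vanishes whenever exactly three inputs agree. Then one of the following holds.
\begin{enumerate}
\item $\kappa=3$, and $Q(1,1,2,3)$ or $Q(2,3,1,1)$ lies in $Y$. In this case $\Cl$ has a nonscalar binary signature.
\item $\kappa=4$, $Q$ is real, $Q(1,1,2,2)=1$, and $Q(1,2,3,4)=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rule}, $\psi=Q(1,1,2,2)\in Y_0$ and $\chi=Q(1,2,2,1)\in Y$. Identify two consecutive inputs of $Q$ with a variable $z$, obtaining $g(x,y,z)$. Put $\phi=g(1,1,2)\in\{\psi,\chi\}$ and $\gamma=g(1,2,3)$. Then
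\[
 \sum_zg=\langle1+d\phi,(d-1)\gamma\rangle,\qquad \sum_zg^2=\langle1+d\phi^2,(d-1)\gamma^2\rangle .
\]
If $\gamma\ne0$, then Lemma~\ref{lem:rule} gives $|1+d\phi|^2=(d-1)|1+d\phi^2|$. For $\phi\in Y_0$, this holds only when $\phi=0$ and $d=2$. Then $\gamma\in Y$, and the first case holds.

Otherwise, by left symmetry, $Q$ vanishes on all inputs with exactly three colors. So its matrix has one block on the equal pairs and one on the unequal pairs. The first block is $\langle1,\psi\rangle$. After division by $\theta=1+d\psi$, it has $r$ nonzero eigenvalues, all roots of unity, where $r=1$ if $\psi=1$ and $r=\kappa$ otherwise.

Apply Lemma~\ref{lem:rule} to the diagonal of $(Q/\theta)^j$. It shows that the trace of the second block is $dy_j$ times that of the first, with $y_j\in Y_0$. For $j=1$ this trace is nonzero. By Lemma~\ref{lem:powers}, the second block has exactly $dr$ nonzero eigenvalues. Its rank is at most $\kappa d/2$ by left symmetry, so $r=1$ and $\psi=1$.

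On symmetric tensors, the second block is $2\chi I+2\xi A$. Here $\xi=Q(1,2,3,4)$, and $A$ is the disjointness matrix of the $2$-subsets of $[\kappa]$. For $\kappa=3$ the second term is absent and there are three nonzero eigenvalues, which is too many. For $\kappa\ge5$, the matrix $A$ has the distinct eigenvalues $\binom{\kappa-2}2$, $3-\kappa$, $1$, with multiplicities $1$, $d$, $\delta>d$. At most one eigenspace is killed, which leaves more than $d$ nonzero eigenvalues. So $\kappa=4$. The eigenvalues are now $2\chi\pm2\xi$, three times each, and thus $\xi=\pm\chi=\pm1$.
\end{proof}

The next lemma lets us use positivity although the weights are complex. We write $x^k$ for $k$ consecutive inputs equal to $x$.

\begin{lemma}\label{lem:conj}
Let $f\in\Cl$ be nonzero and symmetric, of arity $n\ge3$. Then $f(1^n)\ne0$ and $\bar f\in\Cl$.
\end{lemma}

\begin{proof}
We may assume that $f$ is not a multiple of $\Eq_n$. Among the nonconstant inputs where $f\ne0$, choose one with the fewest colors. Let $k_1,\dots,k_r$ be its multiplicities and $\gamma$ its value. Define a left symmetric $Q\in\Cl$ by
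\[
 Q(x,y,z_2,z_1)=\sum_{z_3,\dots,z_r}f(x,y,z_1^{k_1-1},z_2^{k_2-1},z_3^{k_3},\dots,z_r^{k_r})\,f(z_1^{k_1},\dots,z_r^{k_r}).
\]
By minimality, $Q(1,2,2,1)$ is a positive multiple of $\gamma^2$, and $Q(1,1,1,1)=f(1^n)^2$. So Lemma~\ref{lem:rule} gives $f(1^n)\ne0$, and we scale this value to $1$. If $n$ is odd, attaching $\Eq_{n+1}$ to $f$ now gives $\Eq_1\in\Cl$.

If all binary signatures in $\Cl$ are scalar, then $Q$ vanishes whenever exactly three inputs agree. Hence
\begin{equation}\label{eq:alt}
 \text{$\Cl$ has a nonscalar binary signature, or $Q$ satisfies case 2 of Lemma~\ref{lem:quaternary}.}
\end{equation}

\emph{Case 1: no valid formula defines $\langle1,\omega\rangle$ or $\langle1,\omega^2\rangle$.} Then all ratios $\beta/\alpha$ in Lemma~\ref{lem:rule} are real. We show by induction on $\ell$ that $f$ is real on inputs with $\ell$ colors. Let $g=f(x_1^{j_1},\dots,x_\ell^{j_\ell})$ with $\ell\ge2$. Choose a real, domain invariant multiplier $h(x_1,\dots,x_\ell)$, nonzero on distinct inputs, such that $\sum_{x_3,\dots,x_\ell}gh$ is a valid formula. This is possible by~\eqref{eq:alt}:
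\begin{itemize}
\item If $n$ is odd, or at most two of the $j_i$ are odd, list the odd ones first and take $h=1$.
\item Otherwise, if $\Cl$ contains $\langle1,\pm1\rangle$, place it between $x_i$ and $x_{i-1}$ as needed to correct the degree of $x_i$, for $i=\ell,\dots,3$.
\item In the remaining case $\kappa=\ell=4$ and all $j_i$ are odd. Take $h=Q$.
\end{itemize}
The formula defines some $\langle\alpha,\beta\rangle$. By induction, $\alpha$ is real, and $\beta$ is a real number plus a nonzero real multiple of $g(1,\dots,\ell)$. Since $\beta$ is a real multiple of $\alpha$, the value $g(1,\dots,\ell)$ is real. Thus $\bar f=f$.

\emph{Case 2: otherwise.} Then $\kappa=3$, and both $\omega^{\pm(x-y)^2}$ are definable. By~\eqref{eq:alt}, $\Cl$ contains $\langle1,y\rangle$ for some $y\in Y$. Three parallel copies give $\langle1,1\rangle\in\Cl$. Inserting this constraint between variables on a common face changes the parities of their degrees and nothing else. Doing so along paths corrects the parities of any even set of variables, so we may ignore parities below.

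The sum $\sum_w\omega^{(w-x)^2+(w-y)^2+(w-z)^2}$ equals $3\,[x+y+z=0]\,\omega^{-(x-y)^2}$. So $[x+y+z=0]$ is definable. The constraints $x+y+z=0$, $x+z+y'=0$, and $y+z+x'=0$ form a planar crossover, as in the classical construction from exclusive-or gates~\cite{McC}. Hence every entrywise power of $f$ lies in $\Cl$.

The values of $f$ on two colors lie in $Y_0$. Let $\gamma$ be a value on three colors. Apply Lemma~\ref{lem:rule} to $\sum_zf(x^{j_1},y^{j_2},z^{j_3})^e$ for all $e\ge1$. It confines the powers $\gamma^e$ to a finite subset of $\Z[\omega]$. So $\gamma=0$ or $\gamma^6=1$, and $\bar f$ is the fifth entrywise power of $f$.
\end{proof}

\begin{theorem}\label{thm:equality}
Every symmetric $f\in\Cl$ lies in $\mathcal A$.
\end{theorem}

\begin{proof}
Unary signatures are constant, and Lemma~\ref{lem:rule} covers arity~$2$. So let $n\ge3$ and $f(1^n)=1$. Let $f_{xy}$ be the vector obtained by fixing the first two inputs. By Lemma~\ref{lem:conj}, the Hermitian Gram matrix $Q$ of these vectors lies in $\Cl$. Scale it so that $Q(1,1,1,1)=1$.

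By Lemma~\ref{lem:rule}, $Q(1,2,2,1)$ is $0$ or $1$. If it is $0$, then $f=\Eq_n$. So assume that all $f_{xy}$ have the same norm. An entry of $Q$ of modulus $1$ then makes two of them proportional.

If $Q(1,1,1,2)\ne0$, we get $f_{12}=yf_{11}$ with $y\in Y$. By symmetry and domain invariance, $f=C(x_1,x_2)h(x_3,\dots,x_n)$ with $C=\langle1,y\rangle$. Exchanging $x_2$ and $x_3$ shows that $C$ has rank one. So $y=1$ and $f$ is constant. Otherwise Lemma~\ref{lem:quaternary} applies.

Suppose $\kappa=3$. Then $f_{23}=yf_{11}$ for some $y\in Y$, and likewise after permuting colors. Over $\Z_3$, this says that $f\cdot y^{-(x_1-x_2)^2}$ depends on $x_1,x_2$ only through their sum. Since $-(x_1-x_2)^2=x_1^2+x_2^2+(x_1+x_2)^2$, symmetry gives
\[
 f=y^{-\sum x_i^2}\,G\Bigl(\sum x_i\Bigr),\qquad G(0)=1,\quad G(1)=G(2)\in Y_0 .
\]
If $G(1)=0$, then $f(1^n)\ne0$ gives $3\mid n$, and $f=L_n^y$. If $G(1)=\eta^{-1}$, compare $f$ with $K_n^\eta=\eta^{n\sum x_i^2-(\sum x_i)^2}$. Their ratio is $(y\eta^n)^{-\sum x_i^2}$, which is domain invariant only if it is identically $1$.

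Suppose $\kappa=4$. Then $f_{11}=f_{22}$ and $f_{12}=\xi f_{34}$ with $\xi=\pm1$. By the first relation, $f$ depends only on the number $k$ of colors of odd multiplicity. Call its value $h_k$. For odd $n$, the second relation gives $(h_1,h_3)=(1,\xi)$, so $f=K_n^\xi$. For even $n$, it gives $(h_0,h_4)=(1,\xi)$ and $h_2=\xi h_2$, where $h_2\in Y_0$. So $f=L_n^\xi$ if $h_2=0$, and $f=K_n^{h_2}$ otherwise.
\end{proof}

\section{From a Switch to an Equality}\label{sec:switch}

In this section and the next, $\Cl=\Cl(\F)$, and we assume that $\Cl$ is not hard.

\subsection{All Binary Signatures Are Scalar}

\begin{lemma}\label{lem:scalar}
Suppose every binary signature in $\Cl$ is scalar, and neither $\Eq_4$ nor $B_{-1}^{\otimes4}\Eq_4$ lies in $\Cl$. Then $\Cl$ has no switch. Moreover, either $\kappa=4$ and $D\in\Cl$, or every left symmetric member of $\Cl$ is a multiple of $[x_1=x_2][x_3=x_4]$.
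\end{lemma}

\begin{proof}
Let $\mathcal M$ be the span of the quaternary members of $\Cl$. It is an algebra closed under rotations and mirror images. Joining two consecutive inputs of any $Q\in\mathcal M$ gives a multiple of $I$. Comparing the four ways of doing this yields
\begin{equation}\label{eq:caps}
 b_{12}=b_{34},\qquad b_{14}=b_{23},\qquad \tr Q=\kappa(a+d\,b_{14}).
\end{equation}

We first show that every left symmetric $Q\in\Cl$ is bisymmetric. Suppose the only nonzero coordinates of $Z,Z'\in\mathcal M$ are among the $c_i$. Applying~\eqref{eq:caps} to $Z(Z')^\T$ gives $c_1c_1'=c_2c_2'$. Using two rotations of $Z$, we get $c_ic_j=c_{i+1}c_{j+1}$ for all $i,j$ modulo $4$. So if $c_1=c_2$, then all four $c_i$ are equal. Apply this to the difference between $Q$ and its mirror image $Q(x_2,x_1,x_4,x_3)$. It shows that $Q$ is symmetric in $x_3,x_4$. Then apply it to $Q-Q^\T$, which gives $Q=Q^\T$.

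Now $M_0(Q)$ has eigenvectors $I$ and $d\pi_0-\pi_1$, with eigenvalues $\varepsilon$ and $\varepsilon'$, say. We have $a=(\varepsilon+d\varepsilon')/\kappa$ and $\tr Q=\varepsilon+\varepsilon'+d(2\beta+\lambda_1)+\delta\lambda_2$. So the last equation of~\eqref{eq:caps} becomes
\begin{equation}\label{eq:trace}
 (d-1)\varepsilon'+d(d-1)\beta=d\lambda_1+\delta\lambda_2 .
\end{equation}
We list the idempotents $E$ of this form that satisfy~\eqref{eq:trace}. Here $\varepsilon,\varepsilon',\lambda_2\in\{0,1\}$, and the $P_i$ below refer to frames of $V$. Changing $\varepsilon$ adds or removes $P_0$.
\begin{itemize}
\item Suppose $S(E)=0$. Then $\varepsilon'=\lambda_2=0$, or $\kappa=4$ and $\varepsilon'=\lambda_2=1$. So $E$ is $0$, $P_0$, $D-P_0$, or $D$. Note that $D$ is the equality of a cube frame when $\kappa=4$.
\item Suppose $S(E)$ is the identity. The projection onto all symmetric tensors satisfies~\eqref{eq:trace}. So $E$ is this projection minus one from the previous case.
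\item Suppose $S(E)$ has rank one. Then $\lambda_1=1-2\beta$ and $c^2=\beta\lambda_1$. By~\eqref{eq:trace}, the triple $(\varepsilon,\varepsilon',\lambda_2)$ determines $E$ up to the sign of $c$, that is, up to $B_{-1}^{\otimes4}$. The values $(\varepsilon',\lambda_2)=(0,0),(1,1)$ are realized by $P_1,P_2$ of the standard cube frame. As an orthogonal representation of the domain permutations, $V$ is also the sum-zero subspace of $\C^{\kappa+1}$. The projections $P_1,P_2$ of this simplex frame realize $(1,0),(0,1)$. For $\kappa=3$, ignore $\lambda_2$ and use the cube frame alone.
\end{itemize}
By Lemma~\ref{lem:proj} and our hypothesis, $Q^\flat\in\{0,P_0,D\}$, where $D$ occurs only for $\kappa=4$. In particular, $S(Q)$ is nilpotent. Equation~\eqref{eq:trace} for $Q^2$ and $Q^3$ gives $(d-1)(\varepsilon')^j=\delta\lambda_2^j$ for $j=2,3$, and hence also for $j=1$. Then~\eqref{eq:trace} for $Q$ gives $(d-1)\beta=\lambda_1=-2\beta$. So $\beta=\lambda_1=c=0$, and $Q$ is not a switch. If $Q^\flat\ne D$, then also $\varepsilon'=\lambda_2=0$, and $Q$ is a multiple of $P_0$.
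\end{proof}

\subsection{Some Binary Signature Is Not Scalar}

We use one arithmetic fact. Let $\zeta\ne1$ be a root of unity. The norm of $1-\zeta$ from $\mathbb Q(\zeta)$ is a prime $p$ if the order of $\zeta$ is a power of $p$, and is $1$ otherwise. Taking norms gives
\begin{equation}\label{eq:cyclo}
 \text{if $(1-\zeta)^2/\kappa$ is an algebraic integer, then $\zeta\in Y$ and $\zeta+\zeta^{-1}-2=-\kappa$.}
\end{equation}

\begin{lemma}\label{lem:switch}
Suppose $\Cl$ contains a switch and a nonscalar binary signature. Then $\Eq_4\in B_t^{-1}\Cl$ for some root of unity $t$ with $t^2\in\Gamma$.
\end{lemma}

\begin{proof}
Let $R$ be a switch. After taking a mirror image, assume $b_{14}\ne0$. The coordinate $b_{14}$ of $R(\pi_1\otimes\pi_0)R^\T$ is the square of that of $R$. The binary members of $\Cl$ span $\pi_0$ and $\pi_1$. So $Q=R(B\otimes B')R^\T$ is a switch for some binary $B,B'\in\Cl$. Thus we have a bisymmetric $Q\in\Cl$ with $\beta\ne0$.

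\medskip\noindent\emph{Case 1: $\pi_0,\pi_1\in\Cl$.} We derive a contradiction. Join two copies of $Q$ at inputs $3$, $4$, and $1$, through $\pi_0$, $\pi_1$, and either $\pi_1$ or $I$ respectively. This gives
\[
 d\beta^2\pi_0+c^2\pi_1\qquad\text{and}\qquad d\beta^2\pi_0+(\beta^2+c^2)\pi_1 .
\]
These are multiples of $B_{s_0}$ and $B_{s_0+1/d}$ for some $s_0$. So some $s\in\Gamma$ is not an algebraic integer, and its powers are distinct.

Arrange four copies of $Q$ in a cycle using inputs $1$ and $2$, with $B_z$ on each cycle edge, where $z$ is a power of $s$. Join input $3$ of the first copy to that of the second through $\pi_0$, and do the same for the other two copies. Put $\pi_1$ on the four remaining inputs. This gate is planar because $Q$ is symmetric in $x_3,x_4$.

Expand each $B_z$ as $\pi_0+z\pi_1$. Two adjacent cycle edges cannot both carry $\pi_0$. So the lowest power of $z$ is $z^2$, and it arises from the two perfect matchings of the cycle. Its coefficient is $\beta^4$ times the loop signature on $W$. In a grid with $k$ such gates, interpolation in $z$ recovers the coefficient of $z^{2k}$. By Lemma~\ref{lem:hard}, $\Cl$ is hard.

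In the remaining cases, $\Gamma$ is a finite group. Put $\Gamma_0=\Gamma\cup\{0\}$.

\medskip\noindent\emph{Case 2: $\pi_0\in\Cl$ and $\pi_1\notin\Cl$.} Every binary member is a multiple of some $B_s$ with $s\in\Gamma_0$. Joining consecutive inputs of $Q$ through $\pi_0$ gives $a\pi_0+\beta\pi_1$ and $a\pi_0+b\pi_1$. So we may scale to $a=1$, with $\beta\in\Gamma$ and $b\in\Gamma_0$.

Put $\pi_0$ on inputs $1$ and $3$ of $Q$, and $B_\beta^{-1}$ on input $4$. The result is $u(x_1)u(x_3)[x_2=x_4]$, so an edge carrying $\pi_0=u\otimes u$ can cross any other edge. Hence a planar gate over $\Cl\cup\{u\}$ with an even number of copies of $u$ defines a member of $\Cl$.

Let $g$ be $Q$ with $u$ on input $3$ and $B_\beta^{-1}$ on input $4$. In $g$, the coefficient of $u^{\otimes3}$ is $1$, and the three placements of $u\otimes\pi_1$ have coefficients $1,1,b$. Let $y$ be the coefficient of $m$. Join two copies of $g$ at inputs $1$ and $4$, in each of the two possible ways. We get
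\[
 \kappa\pi_0+(1+b^2+y^2)\pi_1\qquad\text{and}\qquad \kappa\pi_0+(2b+y^2)\pi_1 .
\]
So $(1-b)^2/\kappa$ is an algebraic integer, and $b\ne0$. Apply $B_b$ to input $4$ of $g$, and then transform by $t$, where $t^2=b$. Now all three coefficients are $1$. We again call the signature $g$ and its last coefficient $y$.

For $s\in\Gamma$, join two copies of $g$ through $B_s$ and $B_{1/s}$. This shows that
\[
 (s+s^{-1}+y^2)/\kappa\in\Gamma_0 .
\]
In particular, $\eta=(2+y^2)/\kappa\in\Gamma_0$. Suppose $\eta\ne0,1$. Taking $s=\eta$ gives $\eta+(\eta+\eta^{-1}-2)/\kappa\in\Gamma_0$. By~\eqref{eq:cyclo}, $\eta\in Y$ and this number is $\eta-1$. It has modulus $\sqrt3$ or $2$, a contradiction.

Suppose $\eta=0$, so $y^2=-2$. In a triangle of three copies of $g$, the coefficients of $u^{\otimes3}$, $u\otimes\pi_1$, and $m$ are
\[
 \kappa,\qquad 2+y^2=0,\qquad 3y+\tfrac{d-2}{d-1}y^3=\tfrac{\kappa y}{d-1}.
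\]
Two triangles joined by two edges give $-2/(d-1)^2\in\Gamma$, again a contradiction.

So $y^2=d-1$. For the right sign of $t$ we have $g=\sqrt\kappa\,\Eq_3$, and two copies give $\Eq_4$.

\medskip\noindent\emph{Case 3: $\pi_0\notin\Cl$.} Give $B_s$ the slope $s$ and $\pi_1$ the slope $\infty$. The slopes in $\Cl$ form a finite set $\Sigma$ with at least two elements. Under the form $(B,B')=\tr(BB')$, the orthogonal slopes form the set $\Sigma'=\{-1/(ds):s\in\Sigma\}$, which is disjoint from $\Sigma$.

For a quaternary $G\in\Cl$, both $M_0(G)$ and its adjoint $M_0(G^\T)$ preserve the binary members of $\Cl$. If $M_0(G)$ has rank one, it is therefore $B\,(B',\cdot)$ with $B,B'\in\Cl$. If it is invertible, it acts on slopes as a M\"obius map that permutes both $\Sigma$ and $\Sigma'$. So there are finitely many matrices $M_0(G)$ up to scalars.

If $\pi_1\notin\Cl$, we claim that an invertible $M_0(G)$ is diagonal, acting as $s\mapsto\zeta s$ with $\zeta\in\Gamma$. When $|\Gamma|\ge3$, it preserves each of the circles $|s|=1$ and $|s|=1/d$, and so is a rotation. When $\Gamma=\{\pm1\}$, we may compose with $s\mapsto-s$ so that it fixes $\pm1$. Its square fixes four points, so it is the identity or $s\mapsto1/s$. The latter does not preserve $\{\pm1/d\}$.

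Now $\tr G=(I,M_0(\rho G)I)$, and the coordinate $a(G)$ is the upper left entry of $M_0(\rho G)$. So $\tr G/a(G)$ takes finitely many values when $a(G)\ne0$. If $\pi_1\notin\Cl$, these have the form $1+d\zeta$ or $(1+d\zeta)(1+d\zeta')$ with $\zeta,\zeta'\in\Gamma$, and so have modulus at most $\kappa^2$.

Suppose that $M_0(G)=\alpha B_s\,(B_s,\cdot)$ with $\alpha\ne0$ and $s\in\Gamma$. Put $\theta=\alpha(1+ds^2)$. Then $a(G^j)=\alpha\theta^{j-1}$. Lemma~\ref{lem:powers} now gives the following.
\begin{quote}
$(\dagger)$ The nonzero eigenvalues of $G/\theta$ are roots of unity. If $\pi_1\notin\Cl$ and $s=1$, then there are at most $\kappa$ of them, counted with multiplicity.
\end{quote}

Suppose $\pi_1\in\Cl$. Write $(\rho Q)_W=(\lambda_0',\dots,\lambda_3')$. Since $M_0(\rho Q)\pi_1=d\beta\pi_0+\lambda_0'\pi_1$ lies in $\Cl$, we have $\lambda_0'=d\beta s$ with $s\in\Gamma$. By Corollary~\ref{cor:W} and~\eqref{eq:rot}, $\lambda_3'=\pm\lambda_0'$ if $\kappa=3$, and $\lambda_2'=\lambda_0'$ if $\kappa\ge4$. So $G=(\rho Q)(\pi_1\otimes\pi_1)(\rho Q)^\T$ has the eigenvalue $(d\beta s)^2$. Also $M_0(G)=d\beta^2B_s\,(B_s,\cdot)$. But $\theta/(d\beta s)^2=1+1/(ds^2)$ is not an algebraic integer, contrary to $(\dagger)$.

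So $\pi_1\notin\Cl$. The matrix $M_0(\rho Q)$ is self-adjoint and not diagonal. Hence it is $aB_s\,(B_s,\cdot)$ with $a\ne0$ and $s=\beta/a\in\Gamma$. Scale $Q$ and transform by $t$, where $t^2=s$, so that $a=\beta=1$. The form of $M_0(Q)$ gives $b\in\Gamma_0$. On the tensors $w\otimes u-u\otimes w$ with $w\in W$, the matrix $\rho Q$ has eigenvalue $b-1$. By $(\dagger)$, this is zero or has modulus $\kappa$. So $b=1$, which gives $M_0(Q)=I\,(I,\cdot)$ and $\lambda_0=d$.

By $(\dagger)$, $Q/\kappa$ has at most $\kappa$ nonzero eigenvalues, each of modulus $1$. Their sum is $\tr Q/\kappa=\kappa$, so there are exactly $\kappa$ and all equal $1$. One comes from $M_0(Q)$. Since $\delta\ne d$, the other $d$ come from a single eigenvalue of $S(Q)$, and $\lambda_2=0$. So $S(Q)$ has trace $\kappa$ and determinant $0$, which gives $\lambda_1=c^2=d-1$. For the right sign of $t$, equation~\eqref{eq:eq} shows that $Q=\kappa\Eq_4$.
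\end{proof}

\section{Signature Sets without a Switch}\label{sec:noswitch}

We now pass from quaternary gates to arbitrary grids. Take a planar grid whose signatures lie in the span of $\Cl$, and a vertex with a signature from $\F$. Cut two consecutive half-edges at this vertex and call them inputs $1$ and $2$. The four ends lie in one face. By multilinearity, the resulting signature $Q$ is a linear combination of left symmetric members of $\Cl$. Inserting a matrix $\Pi$ at the cut gives the value $\tr(\Pi Q)$. We call this a \emph{cut} at the vertex.

\begin{lemma}\label{lem:noswitch}
Suppose $\Cl$ has no switch. Then either $\F$ has Fourier type, or both of the following hold:
\begin{enumerate}
\item $\F$ is planar degenerate;
\item the column space of every left symmetric $Q\in\Cl$ lies in the span of the tensors $\pi_0$ and $\pi_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a connected planar grid, let $Z$ be its value. Let $Z_0$ and $Z_1$ be its values with $\pi_0$ and with $\pi_1$ on every edge. The number $Z_0$ is a product over the vertices. Suppose
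\begin{equation}\label{eq:split}
 Z=Z_0+Z_1\quad\text{for every connected planar grid over $\F$.}
\end{equation}
Then an oracle for $\PlHolant(\F)$ computes $Z_1$. If vertices labeled $\pi_0$ or $\pi_1$ are inserted on edges, the value becomes $Z_0$, $Z_1$, or $0$, provided that every term mixing $\pi_0$ and $\pi_1$ vanishes. This will be so each time we prove~\eqref{eq:split}. It follows that $\Cl^+=\Cl(\F\cup\{\pi_0,\pi_1\})$ is not hard, and Corollary~\ref{cor:W} applies to it.

\medskip\noindent\emph{Step 1: either both numbered statements hold, or $\kappa\le4$ and $D$ lies in the span of $\Cl$.}

Suppose first that all binary members of $\Cl$ are scalar. The two equalities in Lemma~\ref{lem:scalar} are switches, so that lemma applies. We may assume that every left symmetric member is a multiple of the projection $P_0$ of $V$. This gives statement~2, and shows that inserting $P_0$ at a cut never changes a value. At a vertex of degree at least $3$, insert it successively on inputs $(1,2)$, $(2,3)$, and $(1,2)$, each time next to the vertex. The product of these three insertions is $\kappa^{-2}$ times the first alone. So $Z=\kappa^{-2}Z$ and $Z=0$. Thus $\F$ is planar degenerate, with all constants zero.

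Now suppose that $\Cl$ has a nonscalar binary member. Then $\Cl$ and $\Cl^+$ have the same span. Expand each edge as $\pi_0+\pi_1$. A term using both has a vertex with consecutive half-edges of different kinds. Its value is $\tr((\pi_0\otimes\pi_1)Q)=d\,b_{23}$ or $\tr((\pi_1\otimes\pi_0)Q)=d\,b_{14}$ for the corresponding cut $Q$. Both vanish, so~\eqref{eq:split} holds.

If $\kappa\le4$ and $D_W\in\Cl^+$, then $D$ lies in the span of $\Cl$. Otherwise, every left symmetric member of $\Cl^+$ restricts to a multiple of $P_0$ on $W$. The triple insertion, now with the factor $d^{-2}$, gives $Z_1=0$ whenever some vertex has degree at least $3$. So each $f$ of arity $n\ge3$ can be replaced by the constant signature $\pi_0^{\otimes n}f$.

For statement~2, let $Q\in\Cl$ be left symmetric. It remains to show that the $c_i$ vanish. The coordinate $b_{14}$ of $Q(\pi_1\otimes\pi_1)Q^\T$ is $c_2^2$. It vanishes because this matrix is a combination of left symmetric members of $\Cl$. The coordinates $\lambda_1$ of $Q(\pi_1\otimes\pi_0)Q^\T$ and $Q(\pi_0\otimes\pi_1)Q^\T$ are $c_3^2$ and $c_4^2$. They vanish because these matrices are left symmetric members of $\Cl^+$.

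\medskip\noindent\emph{Step 2: if $D$ lies in the span of $\Cl$, then $\F$ has Fourier type.}

Expand $f\in\F$ in the Fourier basis, so that its coefficients are indexed by words in $u,v_1,\dots,v_d$. Suppose that a word containing both $u$ and some $v_i$ has coefficient $\gamma\ne0$. Choose one with the fewest distinct letters.

Join two copies of $f$ by $n$ parallel edges. Divide the edges into consecutive blocks according to the multiplicities in this word, with the block of $u$ first. Use copies of $D$ to force a single letter on each block. Insert $\pi_0\otimes\pi_1$ where the first two blocks meet. The value is zero, since $\Cl$ has no switch.

On the other hand, by minimality, only words with distinct letters on the blocks contribute. They all arise from the chosen word by permuting the $v_i$. The word paired with each of them in the second copy is the same for $\kappa=4$, and has $v_1,v_2$ exchanged for $\kappa=3$. So the value is a positive multiple of $\gamma^2$, a contradiction.

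Hence $f=\pi_0^{\otimes n}f+\pi_1^{\otimes n}f$ for every $f\in\F$. Thus all mixed terms vanish, \eqref{eq:split} holds, and Corollary~\ref{cor:W} applies to $\Cl^+$. Let $n\ge3$. We claim that $\pi_1^{\otimes n}f$ is a multiple of $\sum_iv_i^{\otimes n}$.

If $\kappa=4$, then every left symmetric member of $\Cl^+$ has $\lambda_1=0$. The projection $P_1$ of $W$ keeps the symmetric tensors in two distinct $v_i$. So inserting $\pi_1\otimes\pi_1-D_W$ at a cut gives zero. The preceding argument, applied to a word with two distinct $v_i$, proves the claim.

If $\kappa=3$, let $f_j$ be the coefficient of a word with $j$ letters $v_1$ and $n-j$ letters $v_2$. Domain invariance gives $f_j=f_{n-j}$, and $f_j=0$ unless $2j\equiv n\pmod3$. Up to a scalar, a self-loop deletes the first and last entries of $[f_0,\dots,f_n]$. Suppose $f_j\ne0$ with $0<j\le n/2$, and take $j$ maximal. If $2j<n$, then $j-1$ self-loops give $g=[0,1,0,\dots,0,1,0]$ of arity at least $5$. If $2j=n$, then $j-2$ self-loops give $g=[0,0,1,0,0]$. View $g$ as a matrix whose rows are indexed by two inputs. It is real in the standard basis, and its columns span all symmetric tensors in $W\otimes W$. So $(gg^\T)^\flat=P_0+P_1$, contrary to Corollary~\ref{cor:W}.

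Finally, $u^{\otimes n}+\sum_iv_i^{\otimes n}$ is a multiple of $[x_1+\dots+x_n=0]$. This is domain invariant only if $q\mid n$. So $\F$ has Fourier type.
\end{proof}

\section{The Main Dichotomy}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\kappa\ge3$, and let $\F$ be a finite set of symmetric, domain invariant signatures with complex algebraic values. If $\F$ has Fourier type, has affine type, or is planar degenerate, then $\PlHolant(\F)$ is polynomial-time computable. Otherwise it is $\SP$-hard.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:tractable} gives the algorithms. Suppose the problem is not $\SP$-hard, so that $\Cl=\Cl(\F)$ is not hard. If $\Cl$ has no switch, apply Lemma~\ref{lem:noswitch}. Otherwise Lemma~\ref{lem:scalar} or Lemma~\ref{lem:switch} gives a root of unity $t$ with $t^2\in\Gamma$ and $\Eq_4\in B_t^{-1}\Cl$. By Theorem~\ref{thm:equality}, every symmetric member of $B_t^{-1}\Cl$ lies in $\mathcal A$. This includes the transformed members of $\F$. It also includes $B_{t^2}$, which forces $t^2\in Y$. So $\F$ has affine type.
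\end{proof}

\begin{theorem}\label{thm:explicit}
Let $\F$ be as in Theorem~\ref{thm:main}, and suppose it has neither Fourier type nor affine type. If all members of arity at least $3$ are constant, then $\Holant(\F)$ is polynomial-time computable. Otherwise the following hold.
\begin{enumerate}
\item $\PlHolant(\F)$ is $\SP$-hard if some nonconstant $f\in\F$ of arity $n\ge3$ satisfies $n\le4$ or $\bar f\in\F$.
\item $\Holant(\F)$ is $\SP$-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithm is the one for planar degenerate sets.

For part~1, suppose the problem is not hard. By the previous proof, statement~2 of Lemma~\ref{lem:noswitch} holds. View $f$ as a matrix whose rows are indexed by two inputs. Some left symmetric member of $\Cl(\F)$ has the same column space. Take $f\bar f^\T$ if $\bar f\in\F$, and $f$ itself if $n=4$. If $n=3$, take $ff^\T$, which works because every invariant subspace of $V$ is nondegenerate.

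So $f=\pi_0\otimes g+\pi_1\otimes h$ for some tensors $g,h$. By symmetry, $f$ has no component involving both $u$ and $W$. For $w,w',w''\in W$, symmetry also gives
\[
 (w\cdot w')\,h(w'',\dots)=(w\cdot w'')\,h(w',\dots).
\]
Since $d\ge2$, this forces $h=0$. So $f$ is constant, a contradiction.

For part~2, suppose $\Holant(\F)$ is not hard. Add the crossover $[x_1=x_3][x_2=x_4]$ to the generators of $\Cl(\F)$. It is domain invariant and equal to its mirror image. All the preceding proofs apply, with the grids of Lemma~\ref{lem:noswitch} now being arbitrary connected grids over $\F$, drawn with crossovers. We conclude that $\F$ has the same value on every grid as a tuple $\F'$ obtained by making the members of arity at least $3$ constant.

We finish with invariant theory, in the manner of~\cite{Reg,CY}. By the first fundamental theorem for the orthogonal group, grid values span the polynomial invariants of such tuples under $\mathrm O_\kappa(\C)$. These invariants separate closed orbits. By the Kempf--Ness theorem~\cite{KN}, the orbit of a tuple $x$ is closed if the Hermitian inner product of $Ax$ with $x$ vanishes for every $A$ in the Lie algebra $\mathfrak{so}_\kappa$.

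For a domain invariant tuple, this inner product is a linear functional on skew-symmetric matrices that is invariant under domain permutations. It is zero, because every domain invariant matrix is symmetric. So $\F$ and $\F'$ have closed orbits, which must coincide. Each $f\in\F$ of arity $n\ge3$ is therefore a multiple of some $v^{\otimes n}$. If $f\ne0$, then the line $\C v$ is invariant under domain permutations, so it is $\C u$. Thus $f$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
By Theorem~\ref{thm:explicit}, it suffices to show that no nonzero multiple of $B_{-1}^{\otimes r}\Eq_r$ is $\{0,1\}$-valued. On an input with color multiplicities $n_1,\dots,n_\kappa$, its value is proportional to $\sum_iz^{n_i}$, where $z=1-\kappa/2<-1$. The multiplicities $(r-1,1)$ and $(r-2,1,1)$ give the distinct nonzero numbers $z^{r-1}-z$ and $z^{r-2}-1$.
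\end{proof}

By Theorem~\ref{thm:explicit}, planarity creates no new tractable cases for real weights. For complex weights, the only possible new cases are planar degenerate sets with a nonconstant member of arity at least~$5$. We know of no such set.

\end{document}
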